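\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ql}{\bar{\mathbf Q}_\ell}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbb S}
\newcommand{\uM}{\underline M}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\claim}[2]{\par\smallskip(#1) \emph{#2}\par\smallskip\noindent}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip}

\title[Perverse sheaves on a partial flag manifold]
{Lusztig's perverse sheaves on a partial flag manifold and the Lang map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

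Let $G$ be a connected reductive group over an algebraic closure of
$\mathbf F_q$. Let $F$ be the Frobenius map of an $\mathbf F_q$-structure on
$G$, let $\Gamma=G^F$, and let $\cP_J$ be a conjugacy class of parabolic
subgroups. In \cite{L}, Lusztig defines two sets of simple
$\Gamma$-equivariant perverse sheaves on $\cP_J$:

\smallskip
$\bS'(\cP_J)$ consists of the constituents of the direct images of the
Deligne--Lusztig local systems \cite{DL}, which live on the strata $\cB_w$ of
the full flag manifold;

$\bS(\cP_J)$ consists of intersection complexes on the closures of the pieces
of a finite partition of $\cP_J$, one for each irreducible representation of a
finite reductive group attached to the piece.

\smallskip\noindent
His main theorem \cite[4.13]{L} is that
\[ \bS'(\cP_J)=\bS(\cP_J). \]
We give a short proof of it, for all $G$, $q$ and $J$. The other two theorems
of that paper, \cite[4.14, 7.6]{L}, then take a few lines each.

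We show that both sets consist of all the simple objects with one property.
Pull a complex back to $G$ by $g\mapsto gPg^{-1}$ and descend it along the
Lang map. The property is that, for each $P\in\cP_J$, the result has constant
cohomology sheaves on the unipotent radical $U_P$.

The original proof occupies Sections 2--4 of \cite{L}. It uses clean extensions
of local systems, the decomposition theorem, B\'edard's combinatorics
\cite{Be}, and an induction on length inside an induction on parabolic
subgroups. It also needs the case $\cP_J=\{G\}$ for Levi subgroups. That case
is taken from \cite[7.7]{DL}, or deduced in \cite[7.8, 7.9]{L} from the
decomposition theorem for a covering of the Springer resolution.

Later work offers a second route, which is the closest to ours. Springer
\cite{Sp} related parabolic character sheaves to sheaves on $G$ equivariant
under a subgroup of $G\times G$. In the present setting this subgroup is a zip
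group. Its orbits were classified and matched with Lusztig's pieces by He
\cite{He}. Orbits and stabilizers for general zip groups are treated by Pink,
Wedhorn and Ziegler \cite{PWZ}. For the resulting sheaves see Lang \cite{La}
and Eteve \cite[\S4]{Et}. One can combine these results with the argument of
Mirkovi\'c--Vilonen \cite{MV} and Ginzburg \cite{Gi}, which recovers a complex
from its horocycle transform by means of Springer theory.

We borrow that outline: our property is a form of equivariance under the zip
group, and our functor $\Av$ is the horocycle transform. The simplification is
that both of its substantial inputs can be dropped. We determine no orbits and
no stabilizers of the zip group. In their place we use the inclusion
$U_{P^{n+1}}\subset U_{P^n}F(U_{P^n})$, which is also behind the computations of
\cite[\S2]{He}, to spread constancy from one unipotent radical to the next
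(3.4). In place of Springer theory we use the fact that a flag manifold has
nonzero Euler characteristic (4.2). That splittings of this kind are governed
by intersection numbers is a known principle; see \cite{CM} and
\cite[\S3]{JMW}. Thus the proof needs no weights, no decomposition theorem, no
character theory and none of B\'edard's combinatorics. We refer to \cite{L}
only for definitions and for comparison.

Section 2 introduces the property. Section 3 shows that it characterizes
$\bS(\cP_J)$, and Section 4 that it characterizes $\bS'(\cP_J)$. The definition
of $\bS'(\cP_J)$ is given in six forms in \cite[3.2]{L}. We work with the
first, and show in Section 5 that the theorem holds for each of them.

\section*{Contents}

1. Preliminaries.

2. The complex $\tilde K$ and $U$-constant complexes.

3. The class $\bS(\cP_J)$.

4. The class $\bS'(\cP_J)$ and the variety $X$.

5. The varieties $Z^{\mathbf w}$.

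\section{Preliminaries}

\no{1.1}
Let $T\subset B$ be an $F$-stable maximal torus and Borel subgroup of $G$. Let
$W$ be the Weyl group, $\mathbf I$ its set of simple reflections and $l$ the
length function. We take the representatives $\dot w$ attached to a pinning,
so that $\dot w=\dot s_1\cdots\dot s_r$ for every reduced expression of $w$.
We write ${}^gH=gHg^{-1}$. The unipotent radical of a parabolic subgroup $P$ is
$U_P$, and $U=U_B$.

A subset $J\subset\mathbf I$ determines a subgroup $W_J\subset W$, a parabolic
subgroup $P_J\supset B$ with Levi subgroup $L_J\supset T$, and the variety
$\cP_J$ of conjugates of $P_J$. The group $\Gamma$ acts on $\cP_J$ by
conjugation. We fix $J$, put $\cB=\cP_\emptyset$, and let $\pi:\cB\to\cP_J$ be
the projection.

By Lang's theorem, the map $\lambda:G\to G$, $\lambda(g)=g^{-1}F(g)$, is a
principal bundle for $\Gamma$ acting by left translation. It satisfies
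\[ \lambda(gh)=h^{-1}\lambda(g)F(h). \]

\no{1.2}
Let $P\in\cP_J$ and $Q\in\cP_{J'}$. The $G$-orbit of $(P,Q)$ is labelled by
$\pos(P,Q)$, the shortest $w\in W$ such that the orbit contains
$(P_J,{}^{\dot w}P_{J'})$. Put $P^Q=(P\cap Q)U_P$. The following standard facts
are read off from the root subgroups for a maximal torus of $P\cap Q$; see
\cite[Ch.~2]{DM}.

The group $P^Q$ is parabolic, with unipotent radical $U_P(P\cap U_Q)$. Its Levi
subgroup containing the torus is the intersection of those of $P$ and $Q$. The
scheme-theoretic intersections $P\cap Q$ and $U_P\cap U_Q$ are smooth and
connected. In particular the orbit of $(P,Q)$ is $G/(P\cap Q)$, so
$(P,Q)\mapsto P^Q$ is a morphism on each orbit.

\no{1.3}
Let $\cD(Y)$ be the bounded constructible derived category of $\Ql$-sheaves on
a variety $Y$, where $\ell\nmid q$. Tate twists are ignored. If $\Gamma$ acts
on $Y$, then $\cD_\Gamma(Y)$ is the equivariant derived category. As $\Gamma$
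is finite, its morphisms are the $\Gamma$-invariant morphisms of $\cD(Y)$.

A \emph{simple object} means a simple object in the category of
$\Gamma$-equivariant perverse sheaves. For such an object $A$ we write
$A\dashv K$ if $A$ is a composition factor of some ${}^pH^i(K)$. If this holds
for one term of a distinguished triangle, it holds for one of the other two. An
equivariant sheaf is \emph{trivial} if it is the constant sheaf given by a
vector space with trivial $\Gamma$-action.

Let $p:Z\to Y$ be smooth and surjective, with connected fibres of dimension
$n$. We use three general facts, which hold with or without $\Gamma$.

\smallskip
(a) \emph{The functor $p^*$ is fully faithful on constructible sheaves. Hence,
if $p^*\cF$ is constant (or trivial), so is $\cF$.}

(b) \emph{The functor $p^*[n]$ is exact for the perverse $t$-structure, and the
perverse sheaves in its image are closed under subquotients.}

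(c) \emph{If the fibres are affine spaces, then a complex $K$ on $Z$ is an
inverse image from $Y$ if and only if its cohomology sheaves are constant on
each fibre.}

\smallskip\noindent
For (a) and (b) see \cite[4.2.4--4.2.6]{BBD}. For (c), consider the adjunction
map $K\to p^!p_!K=p^*p_!K[2n]$. Its formation commutes with restriction to a
fibre. On an affine space it is an isomorphism for a constant sheaf, and hence
for a complex with constant cohomology sheaves.

\section{The complex $\tilde K$ and $U$-constant complexes}

\no{2.1}
Let $K\in\cD_\Gamma(\cP_J)$. Let $\Gamma\times\Gamma$ act on $\cP_J\times G$ by
\[ (\gamma_0,\gamma_1):(P,g)\mapsto({}^{\gamma_0}P,\ \gamma_1g\gamma_0^{-1}). \]
The map $c:(P,g)\mapsto{}^gP$ turns this action into that of $\gamma_1$ on
$\cP_J$. The second factor of $\Gamma\times\Gamma$ acts freely, with quotient
map $1\times\lambda$. So descent defines
\[ \tilde K\in\cD_\Gamma(\cP_J\times G),\qquad (1\times\lambda)^*\tilde K=c^*K, \]
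where the remaining copy of $\Gamma$ acts by conjugation on both factors.

For $P\in\cP_J$, let $K_P\in\cD(G)$ be the restriction of $\tilde K$ to
$\{P\}\times G$. It is obtained by pulling $K$ back along $g\mapsto{}^gP$ and
descending along $\lambda$. We have:

\smallskip
(a) \emph{The restriction of $\tilde K$ to $\cP_J\times\{1\}$ is $K$.}

\claim{b}{On $G\times G$, the inverse image of $\tilde K$ under
$(h,x)\mapsto({}^hP,x)$ equals the inverse image of $K_P$ under
$(h,x)\mapsto h^{-1}xF(h)$. This is compatible with the action
$\gamma:(h,x)\mapsto(\gamma h,\gamma x\gamma^{-1})$ of $\Gamma$.}
Indeed, (a) holds because $c(P,1)=P$. In (b), both complexes are the descent
along $1\times\lambda$ of the inverse image of $K$ under
$(h,g)\mapsto{}^{gh}P$.

\no{2.2}
Let $\cU_J=\{(P,u)\in\cP_J\times G;\ u\in U_P\}$, with projection
$a_J:\cU_J\to\cP_J$. We call $K$ \emph{$U$-constant} if it satisfies the
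following equivalent conditions.

\smallskip
(i) $\tilde K|_{\cU_J}\cong a_J^*K$ in $\cD_\Gamma(\cU_J)$.

(ii) For each $P\in\cP_J$, the cohomology sheaves of $K_P$ are constant on
$U_P$.

(iii) $K_{P_J}$ is an inverse image under $G\to U_{P_J}\backslash G$.

\smallskip\noindent
Conditions (i) and (ii) are equivalent by 1.3(c) and 2.1(a). The map
$x\mapsto h^{-1}xF(h)$ carries the unipotent radical of ${}^hP_J$ onto the
coset $U_{P_J}\lambda(h)$, and every coset arises in this way. So (ii) and
(iii) are equivalent by 2.1(b) and 1.3(c).

\no{2.3}
Write $\cU=\cU_\emptyset$ and $a=a_\emptyset$. Let
$\rho:\cU\to\cP_J\times G$ be the restriction of $\pi\times1$, and put
\[ \cU'=\cB\times_{\cP_J}\cU_J=\{(B',u);\ u\in U_{\pi(B')}\}\subset\cU. \]
For $K\in\cD_\Gamma(\cP_J)$ define
\[ \Av(K)=a_!\rho^*\tilde K\in\cD_\Gamma(\cB). \]
We show:

\smallskip
(a) \emph{If $K$ is $U$-constant and $A\dashv K$, then $A$ is $U$-constant.}

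(b) \emph{If $C\in\cD_\Gamma(\cB)$ is $U$-constant, then so is $\pi_!C$.}

\claim{c}{$\Av(K)$ is $U$-constant for every $K$.}
The functor $K\mapsto K_{P_J}[\dim P_J]$ is exact for the perverse
$t$-structure. So (a) follows from 2.2(iii) and 1.3(b).

In (b), base change gives $\widetilde{\pi_!C}=(\pi\times1)_!\tilde C$. The
preimage of $\cU_J$ under $\pi\times1$ is $\cU'$. Since $\cU'\subset\cU$, the
restriction of $\tilde C$ to $\cU'$ is the inverse image of $C$. A second base
change gives 2.2(i) for $\pi_!C$.

For (c), pull $\cU$ back along $G\to\cB$, $h\mapsto{}^hB$. It becomes
$G\times U$, by $(h,u)\mapsto({}^hB,huh^{-1})$. By 2.1(b), $\rho^*\tilde K$
becomes the inverse image of $K_{P_J}$ under $(h,u)\mapsto u\lambda(h)$. Hence
$\Av(K)_B=p^*p_!K_{P_J}$, where $p:G\to U\backslash G$ is the projection. This
is 2.2(iii).

\section{The class $\bS(\cP_J)$}

\no{3.1}
In 3.1--3.3 we recall the definitions of \cite[4.1--4.4]{L}. They rest on the
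facts 3.2(a) and 3.3(a), due to B\'edard and Lusztig, which we prove directly.

For $P\in\cP_J$ put $P^0=P$ and $P^{n+1}=(P^n)^{F(P^n)}$. This decreasing
sequence reaches its limit $P^\infty$ after at most $|J|$ steps. Two points of
$\cP_J$ are in the same \emph{piece} if, for every $n$, they give the same type
of $P^n$ and the same element $\pos(P^n,F(P^n))$. There are finitely many
pieces, and they are $\Gamma$-stable. By 1.2 and induction on $n$, each piece
is locally closed and $P\mapsto P^n$ is a morphism on it. We show:

\claim{a}{If $\lambda(g)\in P^\infty$, then ${}^gP$ is in the same piece as
$P$, and $({}^gP)^n={}^g(P^n)$ for all $n$.}
Since $F(g)=g\lambda(g)$ and $\lambda(g)\in P^n$, we have
${}^g(P^n)={}^{F(g)}(P^n)$. So the pair $({}^g(P^n),F({}^g(P^n)))$ is the
conjugate of $(P^n,F(P^n))$ by $F(g)$. Now (a) follows by induction on $n$.

\no{3.2}
Fix a piece $Y$. For $P\in Y$, let $J_\infty$ be the type of $P^\infty$ and let
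$w=\pos(P^\infty,F(P^\infty))$. Put $Q=P_{J_\infty}$, $L=L_{J_\infty}$,
$V=U_Q$ and
\[ Y'=\{R\in\cP_{J_\infty};\ \pos(R,F(R))=w\}=\lambda^{-1}(Q\dot wF(Q))/Q. \]
This variety is smooth of pure dimension, because $\lambda$ is \'etale. We show:

\claim{a}{The map $P\mapsto P^\infty$ is an isomorphism $Y\to Y'$.}
The projection $\cP_{J_\infty}\to\cP_J$ is a left inverse, so it suffices to
prove surjectivity. Take $P\in Y$ and put $R=P^\infty$. A point of $Y'$ has the
form ${}^gR$ with $\lambda(g)=yF(z)$ for some $y,z\in R$. Replacing $g$ by
$gz^{-1}$ does not change the point and gives $\lambda(g)=zy\in R$. Then
${}^gR=({}^gP)^\infty$ and ${}^gP\in Y$, by 3.1(a).

\no{3.3}
For $R=P^\infty$ we have $R^{F(R)}=R$, and $(R,F(R))$ is conjugate to
$(Q,{}^{\dot w}F(Q))$. By 1.2 it follows that ${}^{\dot w}F(L)=L$ and
$Q\cap{}^{\dot w}F(V)\subset V$. Define $F':L\to L$ by
$F'(z)=\dot wF(z)\dot w^{-1}$, and put
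\[ \Lambda=L^{F'},\qquad
\tilde Y=\{gV\in G/V;\ \lambda(g)\in V\dot wF(V)\}. \]
The finite group $\Gamma\times\Lambda$ acts on $\tilde Y$ by
$(\gamma,z):gV\mapsto\gamma gz^{-1}V$. By 3.2(a) we have a map
$\phi:\tilde Y\to Y$, $gV\mapsto{}^gP_J$. We show:

\claim{a}{$\phi$ is a principal $\Lambda$-bundle, and $\Gamma$ is transitive on
the connected components of $\tilde Y$.}
Each $x\in Q\dot wF(Q)$ lies in $Vm\dot wF(V)$ for a unique $m=m(x)\in L$, and
$x\mapsto m(x)$ is a morphism. If $\lambda(g)=x$ and $z\in L$, then
$gzV\in\tilde Y$ if and only if $zF'(z)^{-1}=m(x)$. So, after the base change
$\lambda^{-1}(Q\dot wF(Q))\to Y'\cong Y$, the map $\phi$ is a pullback of the
Lang covering of $L$. This proves the first assertion. The second holds because
$V\dot wF(V)$ is connected.

Let $M$ be a finite dimensional $\Lambda$-module. The constant sheaf $M$ on
$\tilde Y$, with $\Gamma$ acting trivially on $M$, descends to a
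$\Gamma$-equivariant local system $\uM$ on $Y$. We have:

\claim{b}{An equivariant sheaf $\cF$ on $Y$ is of the form $\uM$ if and only if
$\phi^*\cF$ is trivial. The equivariant local system $\uM$ is irreducible if
and only if $M$ is.}
If $\phi^*\cF$ is trivial, take $M=H^0(\tilde Y,\phi^*\cF)^\Gamma$. By the
transitivity in (a), evaluation is a $\Gamma\times\Lambda$-equivariant
isomorphism from the constant sheaf $M$ to $\phi^*\cF$. The same transitivity
shows that the $\Gamma$-stable local subsystems of this constant sheaf
correspond to the subspaces of $M$. This proves (b).

By definition, $\bS(\cP_J)$ is the set of simple objects
$IC(\bar Y,\uM)[\dim Y]$, where $Y$ is a piece and $M$ is an irreducible
module for its group $\Lambda$.

\result{Proposition 3.4}{A complex $K\in\cD_\Gamma(\cP_J)$ is $U$-constant if
and only if, for every piece $Y$ and every $i$, the sheaf $\cH^i(K)|_Y$ is of
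the form $\uM$.}

By 2.2(ii) we may assume that $K$ is a sheaf $\cF$. Let $P$ be a point of a
piece $Y$, and put $V_n=U_{P^n}$ for $0\le n\le\infty$. It suffices to prove
that the following are equivalent:

\smallskip
(a) $\cF|_Y$ is of the form $\uM$;

(b) $\cF_P$ is constant on $V_\infty F(V_\infty)$;

(c) $\cF_P$ is constant on $V_0=U_P$.

\smallskip\noindent
The map $\lambda^{-1}(V\dot wF(V))\to\tilde Y$ is a principal $V$-bundle. So,
by 3.3(b) and 1.3(a), condition (a) says that $\cF_{P_J}$ is constant on
$V\dot wF(V)$. Write $P={}^hP_J$ with $hV\in\tilde Y$. Then $P^\infty={}^hQ$ by
3.2(a), so $x\mapsto h^{-1}xF(h)$ carries $V_\infty F(V_\infty)$ onto
$V\lambda(h)F(V)=V\dot wF(V)$. By 2.1(b), (a) is equivalent to (b).

Since $V_0\subset V_\infty$, (b) implies (c). For the converse, suppose that
$\cF_P$ is constant on $V_n$. We have ${}^hP=P$ for $h\in V_n$. So 2.1(b) shows
that the inverse image of $\cF_P$ under
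\[ V_n\times V_n\to V_nF(V_n),\qquad (h,x)\mapsto h^{-1}xF(h), \]
is constant. This map is the universal homeomorphism
$(h,x)\mapsto(h^{-1}x,F(h))$ onto $V_n\times F(V_n)$, followed by
multiplication. The multiplication map is a principal bundle for the connected
group $V_n\cap F(V_n)$. By 1.3(a), $\cF_P$ is constant on $V_nF(V_n)$. But by
1.2,
\[ V_{n+1}=V_n\,(P^n\cap F(V_n))\subset V_nF(V_n). \]
Thus (c) implies (b), by induction on $n$. \qed

\result{Theorem 3.5}{A simple object $A$ on $\cP_J$ belongs to $\bS(\cP_J)$ if
and only if it is $U$-constant.}

Let $A=IC(\bar Y,\uM)[\dim Y]$, and let $K$ be the extension of $\uM$ by zero.
Then $A\dashv K$, and $K$ is $U$-constant by 3.4. So is $A$, by 2.3(a).

Conversely, let $A$ be simple and $U$-constant. Write
$A=IC(\bar Y_0,\mathcal E)[d]$. Here $Y_0$ is a smooth $\Gamma$-stable
subvariety of dimension $d$, $\Gamma$ is transitive on its components, and
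$\mathcal E$ is an irreducible equivariant local system. After shrinking $Y_0$
we may assume that it lies in one piece $Y$. By 3.4 we have
$\cH^{-d}(A)|_Y=\uM$ for some $M$. This local system extends $\mathcal E$, so
all its stalks are nonzero. Hence $Y\subset\bar Y_0$, and $Y_0$ is open and
dense in the smooth variety $Y$. It follows that $A=IC(\bar Y,\uM)[d]$ and that
$M$ is irreducible. \qed

\result{Corollary 3.6}{Let $A\in\bS(\cP_J)$ and let $Y$ be a piece of dimension
$d$. Each ${}^pH^i(A|_Y)$ is a direct sum of objects $\uM[d]$ with $M$
irreducible.}

By 3.5 and 3.4, the cohomology sheaves of $A|_Y$ are local systems of the form
$\uM$. Since $Y$ is smooth, ${}^pH^i(A|_Y)=\cH^{i-d}(A)|_Y[d]$. It remains to
decompose $M$ into irreducible modules. This proves the corollary, which
contains \cite[4.14]{L}. \qed

\section{The class $\bS'(\cP_J)$ and the variety $X$}

\no{4.1}
The pieces of $\cB$ are the varieties $\cB_w=\{B';\ \pos(B',F(B'))=w\}$ for
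$w\in W$. The covering $\tilde\cB_w\to\cB_w$ of 3.3 is that of \cite{DL}, with
abelian group $\Lambda=T^{wF}$. For a character $\chi$ of this group, let
$\cL_{w,\chi}$ be the local system $\underline\chi$, extended by zero to $\cB$.

By definition \cite[3.2(i)]{L}, $\bS'(\cP_J)$ is the set of simple objects $A$
such that $A\dashv\pi_!\cL_{w,\chi}$ for some $w$ and $\chi$. (In
\cite[1.9, 2.5]{L} the same sheaves are also indexed by local systems on $T$.)
We have:

\claim{a}{Let $C\in\cD_\Gamma(\cB)$ be $U$-constant and let $A\dashv\pi_!C$.
Then $A\dashv\pi_!\cL_{w,\chi}$ for some $w,\chi$ with $C|_{\cB_w}\ne0$.}
Indeed, $C$ is a successive extension of shifts of the sheaves
$\cH^i(C)|_{\cB_w}$, extended by zero. By 3.4, each of these is a direct sum of
sheaves $\cL_{w,\chi}$.

\result{Lemma 4.2}{Let $N=\dim P_J/B$, and let $E$ be the sheaf $\Ql$ on
$\cU_J$, extended by zero to $\cP_J\times G$. Then $E[-2N]$ is a direct summand
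of $\rho_!\Ql$ in $\cD_\Gamma(\cP_J\times G)$.}

We use two standard formulas \cite[VII, \S4]{SGA}. For a closed embedding of
smooth varieties, the Gysin map followed by restriction is the cup product with
the top Chern class of the normal bundle. For a smooth projective variety, the
top Chern class of the tangent bundle has degree equal to the Euler
characteristic.

The variety $\cU'$ is smooth, and closed of codimension $N$ in the smooth
variety $\cU$. Let $\nu$ be its normal bundle. The restriction
$\sigma:\cU'\to\cU_J$ of $\rho$ is smooth and proper, with fibres $P_J/B$.
Consider the morphisms
\[ E[-2N]\to\sigma_!\Ql[-2N]\to\rho_!\Ql\to\sigma_!\Ql\to E[-2N]. \]
They are, in order, the adjunction map for $\sigma$, the Gysin map for
$\cU'\subset\cU$, restriction to $\cU'$, and the trace map for $\sigma$. All
four are $\Gamma$-invariant. As $\cU_J$ is connected, their composite is a
scalar, and it suffices to show that this scalar is nonzero.

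On the stalk at $(P_J,1)$ we see that the scalar is the degree of $c_N(\nu)$ on
$\sigma^{-1}(P_J,1)=P_J/B$. There $\nu$ is the homogeneous bundle with fibre
$\Lie U/\Lie U_{P_J}$. It is filtered by the line bundles attached to the
positive roots of $L_J$. The tangent bundle has fibre $\Lie P_J/\Lie B$, and is
filtered by the duals of the same line bundles. So the scalar is $(-1)^N$ times
the Euler characteristic of $P_J/B$. By the Bruhat decomposition it equals
$(-1)^N|W_J|\ne0$. \qed

\no{4.3}
We show:

\claim{a}{If $K\in\cD_\Gamma(\cP_J)$ is $U$-constant, then $K[-2\dim U]$ is a
direct summand of $\pi_!\Av(K)$.}
Let $p:\cP_J\times G\to\cP_J$ be the projection. Since $\pi a=p\rho$, the
projection formula gives $\pi_!\Av(K)=p_!(\tilde K\otimes\rho_!\Ql)$. By 4.2
and 2.2(i), this has the direct summand
\[ a_{J!}(\tilde K|_{\cU_J})[-2N]\cong a_{J!}a_J^*K[-2N]
=K[-2\dim U_{P_J}-2N]. \]
Since $\dim U_{P_J}+N=\dim U$, (a) follows.

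\result{Theorem 4.4}{We have $\bS'(\cP_J)=\bS(\cP_J)$.}

Let $A\dashv\pi_!\cL_{w,\chi}$. The sheaf $\cL_{w,\chi}$ is $U$-constant by
3.4. So $A$ is $U$-constant by 2.3(b) and 2.3(a), and $A\in\bS(\cP_J)$ by 3.5.

Conversely, let $A\in\bS(\cP_J)$. By 3.5 and 4.3(a) we have
$A\dashv\pi_!\Av(A)$. The complex $\Av(A)$ is $U$-constant by 2.3(c), so
$A\in\bS'(\cP_J)$ by 4.1(a). \qed

\medskip
Now let $X=\{(B',g)\in\cB\times G;\ \lambda(g)\in U_{B'}\}$, with $\Gamma$
acting by $\gamma:(B',g)\mapsto({}^\gamma B',g\gamma^{-1})$. Define
$f:X\to\cP_J$ by $f(B',g)=\pi(B')$. The next result is \cite[7.6]{L}.

\result{Theorem 4.5}{If $A\dashv f_!\Ql$, then $A\in\bS(\cP_J)$.}

Let $K$ be the direct image of $\Ql$ under $\Gamma\times\cP_J\to\cP_J$, where
$\Gamma$ acts diagonally. Then $c^*K$ is the direct image of $\Ql$ from
$\Gamma\times\cP_J\times G$. The quotient of this variety by the second factor
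of $\Gamma\times\Gamma$ is $\cP_J\times G$, by
$(\delta,P,g)\mapsto(P,\delta^{-1}g)$. Hence $\tilde K=(1\times\lambda)_!\Ql$,
with $\Gamma$ acting on the source by
$\gamma:(P,g)\mapsto({}^\gamma P,g\gamma^{-1})$.

The pullback of the covering $1\times\lambda$ along $\rho$ is $X\to\cU$.
Therefore $f_!\Ql=\pi_!\Av(K)$. So $A$ is $U$-constant by 2.3, and 3.5
applies. \qed

\section{The varieties $Z^{\mathbf w}$}

\no{5.1}
Let $\mathbf w=(w_1,\dots,w_r)$, $r\ge0$, be a sequence in $W$. Put
\begin{align*}
Z^{\mathbf w}&=\{(B_0,\dots,B_r);\ \pos(B_{i-1},B_i)=w_i,\ B_r=F(B_0)\},\\
\dot Z^{\mathbf w}&=\{(g_0U,\dots,g_rU);\ g_{i-1}^{-1}g_i\in U\dot w_iU,\
g_rU=F(g_0)U\}.
\end{align*}
The map $(g_iU)\mapsto({}^{g_i}B)$ is a covering with group
$T^{w_1\cdots w_rF}$, which acts by right translations through $T^{r+1}$. A
character of this group gives a $\Gamma$-equivariant local system $\cL$ on
$Z^{\mathbf w}$. Each of the six conditions of \cite[3.2]{L} says that, for
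some $\mathbf w$ and $\cL$,
\[ A\dashv\pi_!C,\qquad\text{where } C=b_!IC(Z,\cL),\quad
b:Z\to\cB,\quad (B_i)\mapsto B_0. \]

In conditions (i)--(iv), $Z=Z^{\mathbf w}$. The sequence has one term in (i),
is arbitrary in (ii), has terms in $\mathbf I\cup\{1\}$ in (iii), and has terms
in $\mathbf I$ in (iv).

In (v) and (vi) the terms are in $\mathbf I$, and $Z$ is obtained from
$Z^{\mathbf w}$ by also allowing $B_{i-1}=B_i$ for certain $i$ (for all $i$ in
(vi)). It is smooth and contains $Z^{\mathbf w}$ as a dense open subset.
Condition (v) is stated with a local system on $Z$ extending $\cL$, and such a
local system equals $IC(Z,\cL)$.

We show:

\claim{a}{In all six cases, $C$ is $U$-constant.}
Pull $Z$ and $\dot Z^{\mathbf w}$ back along $G\to\cB$, $h\mapsto{}^hB$, and
divide by $\Gamma$. Put $x=\lambda(h)$ and translate all other coordinates by
$h^{-1}$. The two varieties become
\begin{gather*}
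\{(x,B_0,\dots,B_r);\ B_0=B,\ B_r={}^xB,\
\pos(B_{i-1},B_i)\text{ as for }Z\},\\
\{(x,g_0U,\dots,g_rU);\ g_0\in B,\ g_rU=xF(g_0)U,\
g_{i-1}^{-1}g_i\in U\dot w_iU\}.
\end{gather*}
The second is a covering of an open subset of the first, and our character
defines a local system on that subset. Since $IC$ commutes with smooth inverse
image, $C_B$ is the direct image with compact support of its intersection
complex under the projection to $x$.

Let $u\in U$ act by $x\mapsto ux$, $B_i\mapsto{}^uB_i$ and
$g_iU\mapsto ug_iU$. This fixes $B_0$ and $g_0U$, so it preserves both
varieties. It also commutes with the covering group. Hence the local system,
its intersection complex and $C_B$ are $U$-equivariant. In particular the
cohomology sheaves of $C_B$ are constant on the cosets $Ux$. By 1.3(c) and
2.2(iii), this proves (a).

\result{Proposition 5.2}{For a simple object $A$ on $\cP_J$, each of the six
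conditions is equivalent to $A\in\bS(\cP_J)$.}

Each condition implies $A\in\bS(\cP_J)$, by 5.1(a), 2.3 and 3.5.

Conversely, let $A\in\bS(\cP_J)$. By 4.4 we have $A\dashv\pi_!\cL_{w,\chi}$ for
some $w,\chi$. Choose them with $l(w)$ minimal, and let $\mathbf w$ be a
reduced expression of $w$. Projection to the first coordinate identifies the
covering $\dot Z^{\mathbf w}\to Z^{\mathbf w}$ with $\tilde\cB_w\to\cB_w$. This
gives (i)--(iv), with $\cL$ corresponding to $\chi$.

In cases (v) and (vi), $b$ maps $Z-Z^{\mathbf w}$ into the union of the $\cB_v$
with $l(v)<l(w)$. So there is a distinguished triangle $(\cL_{w,\chi},C,C')$,
where $C'$ is the restriction of $C$ to that union, extended by zero. By 5.1(a)
and 3.4, $C'$ is $U$-constant. By 4.1(a) and the minimality of $l(w)$, we cannot
have $A\dashv\pi_!C'$. Hence $A\dashv\pi_!C$. \qed

\section*{Index of Notation}

1.1. $T,B,U,U_P,W,\mathbf I,P_J,L_J,\cP_J,\cB,\pi,\lambda$

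1.2. $\pos,P^Q$

1.3. $\cD(Y),\cD_\Gamma(Y),A\dashv K$

2.1--2.3. $c,\tilde K,K_P,\cU_J,a_J,\cU,\cU',a,\rho,\Av$

3.1--3.3. $P^n,P^\infty,Q,L,V,\Lambda,\tilde Y,\uM,\bS(\cP_J)$

4.1. $\cB_w,\cL_{w,\chi},\bS'(\cP_J)$

4.5. $X,f$

5.1. $Z^{\mathbf w},\dot Z^{\mathbf w}$

\end{document}
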